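# An asymptotically sharp obstruction to cohomogeneity one Einstein metrics of two summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lower the threshold in Chi's non-existence theorem for cohomogeneity one Einstein metrics on double disk bundles, for every principal orbit dimension pair to which that theorem applies. A matching existence theorem shows that the new threshold is asymptotically sharp for the Einstein ODE as the fibre dimension grows, uniformly in the base dimension. As an application we rule out Einstein metrics of two summands type on ten sphere bundles that the known criteria leave undecided.

## 1. Introduction

Let $S^p=\mathsf H/\mathsf K\to\mathsf G/\mathsf K\to\mathsf G/\mathsf H$ be a homogeneous fibration of two summands type, with base of dimension $q$. Assume $p,q\ge2$ and put $n=p+q$. (In [C2], $p=d_1$ and $q=d_2$.) On the associated double disk bundle consider the metrics
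$$dt^2+f(t)^2\,b|_{\mathfrak h/\mathfrak k}+h(t)^2\,b|_{\mathfrak g/\mathfrak h}.\tag{1}$$
If the two summands are irreducible and inequivalent, every invariant metric has this form. Put
$$x_1=\dot f/f,\qquad x_2=\dot h/h,\qquad H=px_1+qx_2,$$
$$S_1=\frac{p-1}{f^2},\quad S_2=\frac{q-1}{h^2},\quad T=\frac{Af^2}{h^4},\quad r_1=S_1+T,\quad r_2=S_2-\frac{2p}{q}T,$$
where $A>0$ is the O'Neill constant of the fibration. The Einstein equations are
$$\dot x_i=-Hx_i+r_i-\Lambda,\qquad \dot H=-\Lambda-px_1^2-qx_2^2.\tag{2}$$
A *closed solution* is a positive solution on an interval $(0,L)$ such that, about each endpoint, $f$ extends to a smooth odd function with slope $\pm1$ and $h$ extends to a smooth positive even function. Closed solutions correspond to Einstein metrics of the form (1).

We measure $A$ by
$$\kappa=\frac{(q-1)^2}{(p-1)A}=\frac{S_2^2}{S_1T},\qquad \delta=\kappa-4-\frac{8p}{q}.$$
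Thus $\delta$ decreases as $A$ increases. The principal orbit has two homogeneous Einstein metrics of this type exactly when $\delta>0$.

### Known results

* Böhm [B, Theorem 3.1] proved that there is no closed solution if $\delta\le0$.
* Chi's theorem [C2, Theorem 1.1] is the best obstruction I know of. For $n\ge6$ and $(p,q)\ne(2,4)$ it excludes closed solutions when
$$A\ge\Psi_{p,q}=\frac{(4(p-1)n^2+q^2)(3n+p)}{(2n^2+n+p)^2p^2}\cdot\frac{q(q-1)^2}{4(p-1)}.$$
With $\xi=p/n$, this condition is equivalent to
$$\delta\le\delta_\Psi:=\frac{(4p-6-6\xi)^2}{(1-\xi)(3+\xi)(4p-3-2\xi+\xi^2)}.\tag{3}$$
* Chi [C1, Theorem 1.1] proved existence for $A$ below a constant $\chi_{p,q}\le \frac{q(q-1)^2}{p^2(pq-q+4)}$; see also [C3]. This requires $\kappa>p^2$.

For $q\ge p$, the undecided values of $\kappa$ therefore ran from order $p$ to order $p^2$.

### New results

**Theorem A.** *Let $q\ge p\ge2$, with $q\ge5$ if $p=2$. Define*
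$$\delta_0=\begin{cases}4p-13,&p\ge5,\\ 13/2-16/q,&p=4,\\ 3-7/q,&p=3,\\ \frac13(1-4/q)^2,&p=2.\end{cases}$$
*If $\delta\le\delta_0$, there is no closed solution. Moreover $\delta_0>\delta_\Psi$ in every case.*

For $p\ge5$ the hypothesis reads
$$A\ge\frac{q(q-1)^2}{(p-1)\big((4p-9)q+8p\big)}.$$

**Theorem B.** *A closed solution exists in each of the following cases.*

1. *$p,q\ge2$ and $\kappa>\dfrac{(p+1)(n^2+2p)}{(p-1)q}$.*
2. *$q\ge p\ge p_0$ and $\delta\ge4p+1$, where $p_0$ is an absolute constant.*

So for large $p$ and all $q\ge p$, only the window $4p-13<\delta<4p+1$ is left. The transition from existence to non-existence takes place at
$$A=\frac{(q-1)^2}{(p-1)(4p+O(1))}.$$
Chi's $\Psi_{p,q}$ is asymptotically larger than this by the factor $(1-\xi)(3+\xi)\in[7/4,3)$. Sharpness here refers to the system (2), whether or not $(p,q,A)$ comes from a homogeneous space. I do not claim that $\delta_0$ is optimal for a fixed $p$.

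**The assumption $q\ge p$ loses no case of Chi's theorem.** Suppose $\mathsf H/\mathsf K$ is an isotropy irreducible sphere. By the classification of transitive actions on spheres [Be, 7.13], the ideal of $\mathfrak h$ acting effectively on it is $\mathfrak{so}(p+1)$, $\mathfrak{su}(2)$ ($p=3$), $\mathfrak g_2$ ($p=6$) or $\mathfrak{spin}(7)$ ($p=7$). If $A>0$, this ideal acts non-trivially on $\mathfrak g/\mathfrak h$. None of these algebras has a non-trivial real representation of dimension less than $p$.

**Corollary.** *There is no Einstein metric of the form (1) on*

1. *the $S^5$-bundle over $\mathrm{Gr}_2(\mathbb H^{m+2})$ with principal orbit $Sp(m+2)/Sp(m)Sp(1)Sp(1)$, for $1\le m\le9$;*
2. *the $S^4$-bundle over $\mathbb{HP}^m\times\mathbb{HP}^m$ with principal orbit $Sp(m+1)^2/Sp(m)\,\Delta Sp(1)\,Sp(m)$, for $m=1,2$.*

*Proof.* By [C3, §4.3], the triples $(p,q,A)$ are $\big(4,8m,\frac{m(8m-1)^2}{2(m+3)^2}\big)$ and $\big(3,8m,\frac{m(8m-1)^2}{2(m+2)^2}\big)$. They give $\delta=\frac{2m}3+\frac2m$ and $\delta=m+\frac1m$. Apply Theorem A. ∎

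Of these eleven manifolds, (3) covers only $m=2$ in the first family. By contrast, such metrics do exist for $m\ge27$ in the first family and for $m\ge10$ in the second [C3, Theorems 4.3 and 4.4]. These orbits have three isotropy summands, so, as in [C2, Table 2], the corollary concerns the ansatz (1).

**Method.** The function $P$ below, with $\eta=2x_1+\frac qpx_2$, is Chi's barrier. We let $\eta$ vary, use different $\eta$ for the two signs of $x_2$, and replace his resultant analysis by the linear inequality (9). No result of [C2] is used. This matters for $p=2$: the proof in [C2] uses $\Psi_{p,q}>\frac{q(q-1)^2}{p^2(pq-q+4)}$, which fails for $p=2$ because the right side is then Böhm's bound.

## 2. Preliminaries

A closed solution has $\Lambda\ge r_1>0$ at a maximum of $f$, so we fix $\Lambda>0$. For each $h_0>0$ there is a unique solution of (2) that closes smoothly at $t=0$ with $h(0)=h_0$, and $(f,\dot f,h,\dot h)$ depends continuously on $(t,h_0)$ [B, EW]. We call these solutions *regular*.

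Put $w=x_1-x_2$ and $D=r_1-r_2=\dot w+Hw$. Differentiation gives
$$\dot r_1=-2x_1r_1+4wT,\qquad \dot r_2=-2x_2r_2-\frac{4p}{q}wT.\tag{4}$$

**Lemma 1.** *Every regular solution has the following properties.*

(a) *$H$ has a unique zero $t_0$, which depends continuously on $h_0$.*

(b) *All zeros of $w$ are simple.*

(c) *$x_2=ct+O(t^3)$, where $c=(S_2(0)-\Lambda)/(p+1)$. If $c=0$, then $x_2=c't^3+O(t^5)$ with $c'<0$.*

*Proof.* (a) Fix a small $a>0$. If $H\ge0$ on $[a,b)$, then $\int_a^b(\Lambda+px_1^2+qx_2^2)\,dt\le H(a)$. So $b$, $\log f$ and $\log h$ are bounded, and by (2) so are the $x_i$. The solution therefore continues until $H$ changes sign. The zero is unique and transverse because $\dot H\le-\Lambda$.

(b) By (4), $\dot D=-2x_2D-2w(r_1-\frac{2n}qT)$. Hence $(w,D)$ solves a linear homogeneous system, and $w\sim1/t$ is not identically zero.

(c) Expand $\dot x_2+Hx_2=r_2-\Lambda$ at $t=0$. If $c=0$, the right side is $-\frac{2pA}{qh_0^4}t^2+O(t^4)$. ∎

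Call a regular solution *monotone* if $w>0$ on $(0,t_0]$. The next lemma is the symmetry and shooting argument of Böhm and Chi [B, C1, C2].

**Lemma 2.** *If every regular solution is monotone, there is no closed solution. If some are monotone and some are not, there is a closed solution.*

*Proof.* A closed solution is regular from both ends, and reversing $t$ changes the sign of $w$. Monotonicity from both ends would give both $w(t_0)>0$ and $w(t_0)<0$.

For the second claim, suppose $w(t_0)\ne0$ for every $h_0$. By Lemma 1, the monotone and the non-monotone values of $h_0$ then form two open sets partitioning $(0,\infty)$. This is impossible, so some solution has $w(t_0)=H(t_0)=0$. Then $\dot f(t_0)=\dot h(t_0)=0$, and reflection in $t_0$ gives a closed solution. ∎

For constants $\alpha,\beta$ define
$$\eta=\alpha w+\beta x_2,\qquad P=w\dot x_2-x_2\dot w-x_2w\eta,$$
$$Y=3\eta-2x_1,\qquad X=(\eta-2x_1)(H-\eta)-\alpha w\eta.$$
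Where $w>0$, put $\mu=-\dot w/w-\eta$. Then
$$\dot w=-w(\mu+\eta),\qquad \dot x_2=-\mu x_2+P/w,\qquad D=w(H-\eta-\mu).\tag{5}$$

**Lemma 3.** *Where $w>0$,*
$$\Lambda=H(\mu-x_2)+pw(\eta-x_1)-nP/w,\tag{6}$$
$$r_2=(H-x_2)\mu+pw(\eta-x_1)-(n-1)P/w,\tag{7}$$
$$\dot P=-(H+\eta+\beta x_2)P+w\Big[x_2(Y\mu-X)-\frac4qHT\Big].\tag{8}$$

*Proof.* We have $H=pw+nx_2$ and $px_1^2+qx_2^2=Hx_2+px_1w$. Inserting (5) in the equation for $\dot H$ gives (6). Then $r_2=\Lambda+Hx_2+\dot x_2$ gives (7).

Let $W=w\dot x_2-x_2\dot w=x_1\dot x_2-x_2\dot x_1$. By (2) and (4),
$$\dot W=-HW+x_1\dot r_2-x_2\dot r_1=-HW+2x_1x_2D-\frac4qHwT.$$
By (5),
$$\frac{d}{dt}(x_2w\eta)=-x_2w\eta(3\mu+\eta+\alpha w)+(\eta+\beta x_2)P.$$
Subtract, and substitute $W=P+x_2w\eta$ and $D=w(H-\eta-\mu)$. This gives (8). ∎

## 3. A non-existence criterion

Suppose a regular solution is not monotone, and let $t_1\le t_0$ be the first zero of $w$. Then $w,H,x_1>0$ on $(0,t_1)$. Since $x_2(t_1)=H(t_1)/n\ge0$, for every choice of $\eta$ we have
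$$P(t_1)=-x_2(t_1)\dot w(t_1)\ge0.\tag{$*$}$$

We contradict this using Gronwall's inequality in the following form. If $P(a)<0$, and $\dot P\le gP$ on $[a,b)$ wherever $P<0$, with $g$ bounded, then $P<0$ on $[a,b]$. For the initial sign, note that $x_2\sim Ct^j$ implies $P\sim C(j+1-\alpha)t^{j-2}$ as $t\to0$, provided $\alpha\ne j+1$.

**Lemma 4.** *A non-monotone regular solution has $c>0$, and has no time in $(0,t_1)$ at which $x_2=0$ and $\dot x_2<0$.*

*Proof.* Take $\eta=x_1$, so $\alpha=\beta=1$. If either claim fails, there is a time $a\in(0,t_1)$ with $x_2(a)<0$ and $P(a)<0$. For $c\le0$ this follows from Lemma 1(c). In the other case it follows because $P=w\dot x_2$ at a zero of $x_2$.

Here $Y\mu-X=x_1(H+\mu-x_2)$, so (6) and (8) give
$$\dot P=-\Big(H+x_1+x_2-\frac{nx_1x_2}{H}\Big)P+wx_1x_2\Big(H+\frac\Lambda H\Big)-\frac4qHwT.$$
The coefficient of $P$ is bounded on $[a,t_1)$. Indeed, if $H(t_1)=0$, then $x_i=O(t_1-t)$ and $H\ge\Lambda(t_1-t)$. The other terms are non-positive while $x_2\le0$.

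So $P$ stays negative up to and including the next zero of $x_2$, or $t_1$ if that comes first. At a next zero before $t_1$ we would have $P=w\dot x_2\ge0$, so there is none. Hence $P(t_1)<0$, contradicting $(*)$. ∎

Now suppose $\delta\le\delta_0$. For $\rho>0$ put
$$\Theta=\frac{\delta_0}{4}(1+\rho)^2+\frac{2n}{q}(1+\rho)-1.$$
Expand $\big((1+\rho)S_2-2\rho S_1\big)^2/(4S_1)\ge0$ using $S_2^2=\kappa S_1T$, $S_1=r_1-T$ and $S_2=r_2+\frac{2p}qT$. This yields
$$\rho\,(r_2-\rho D)\le\Theta\,T.\tag{9}$$

Let $x>0$ be a variable and put $y=qx$. Choose a function $\rho=\rho(x)>0$, and choose $\varepsilon=\varepsilon_0+\varepsilon_1y$ with constants $\varepsilon_0>0$ and $\varepsilon_1\ge0$. Define
$$\hat H=p+y+px,\qquad \hat\eta=2+2x+\varepsilon,\qquad \hat Y=4+4x+3\varepsilon,\qquad Z=\hat H-x+\rho,$$
$$\hat X=\varepsilon(\hat H-\hat\eta)-(2+\varepsilon_0)\hat\eta,\qquad V=p(1+x+\varepsilon)-\rho(\hat H-\hat\eta),$$
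$$\mathcal A=\hat XZ+\hat YV,\qquad \mathcal B=4\rho\hat HZ-y\hat Y\Theta.$$

**Proposition 5.** *If $\mathcal A\ge0$ and $\mathcal B\ge0$ for all $x>0$, there is no closed solution with $\delta\le\delta_0$.*

*Proof.* By Lemma 2 it suffices to exclude a non-monotone regular solution. By Lemma 4, such a solution has $c>0$. Take
$$\eta=2x_1+\varepsilon_0w+\varepsilon_1qx_2.$$
Since $\alpha=2+\varepsilon_0>2$, we have $x_2>0$ and $P<0$ for small $t$.

Consider a time in $(0,t_1)$ with $x_2>0$ and $P<0$, and set $x=x_2/w$. Then $H=w\hat H$, $\eta=w\hat\eta$, $Y=w\hat Y$ and $X=w^2\hat X$. By (5) and (7), $r_2-\rho D\ge wZ\mu+w^2V$. Using $\mathcal A\ge0$ and (9),
$$Z(Y\mu-X)=\hat Y(wZ\mu+w^2V)-w^2\mathcal A\le\hat Y(r_2-\rho D)\le\hat Y\Theta T/\rho.$$
Since $Z>0$ and $\mathcal B\ge0$, it follows that $x_2(Y\mu-X)\le\frac4qHT$. By (8), $\dot P\le-(H+\eta+\beta x_2)P$.

Thus $P<0$ up to and including the first zero of $x_2$, or $t_1$ if that comes first. At a zero of $x_2$ before $t_1$ we get $\dot x_2=P/w<0$, contradicting Lemma 4. Otherwise $P(t_1)<0$, contradicting $(*)$. ∎

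## 4. Proof of Theorem A

We apply Proposition 5 with the following choices.

| $p$ | $\varepsilon$ | $\rho$ |
|---|---|---|
| $\ge5$ | $4/(p-2)$ | $1$ |
| $4$ | $(5+y)/10$ | $(3+2y)/(12+y)$ |
| $3$ | $(3+y)/5$ | $(4+2y)/(11+y)$ |
| $2$ | $(2+7y)/15$ | $(3+3y+12x)/(19+y-4x)$ |

The formulas for $\mathcal A$ and $\mathcal B$ below are direct expansions using $y/q=x$. Note that $x\le y/p$, and that $x\le y/5$ if $p=2$.

### The case $p\ge5$

We have
$$\tfrac{(p-2)^2}{4}\mathcal A=(p-2)(y^2-xy-2x^2)-4py+2p(p-4)x+2p(p+1).$$
As $0<x\le y/p$, this is at least
$$\frac{(p-2)^2(p+1)}{p^2}y^2-4py+2p(p+1),$$
which is positive because $2p^3<(p-2)^2(p+1)^2$.

With $v=y-px\ge0$,
$$\tfrac{p-2}{4}\mathcal B=(p-2)(v-p)(v-p-1)+6v+x\big[9(p-2)v-p(5p-4)\big]+4p(p-2)x^2.$$
If $v\ge p$, the bracket is positive and the first term is at least $-(p-2)/4>-6v$. If $v<p$, the expression is at least
$$(p-2)(p-v)^2-(5p-4)(p-v)x+4p(p-2)x^2,$$
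which is positive because $(5p-4)^2<16p(p-2)^2$.

### The cases $p=4,3,2$

We use the following polynomials $F_i(t)$, listed by coefficients in decreasing degree. Dividing $F_i$ by $t(t-a)^2$ gives a quotient with non-negative coefficients and the stated quadratic remainder, which has negative discriminant. Hence each $F_i$ is positive on $[0,\infty)$.

| | coefficients | $a$ | remainder |
|---|---|---|---|
| $F_1$ | 9, 155, −78, −3285, 9075 | 2 | 650, −4049, 9075 |
| $F_2$ | 5312, 7184, −14328, −3240, 9075 | 1 | 15976, −21048, 9075 |
| $F_3$ | 119, 1023, −12789, −7275, 195840 | 5 | 6366, −62600, 195840 |
| $F_4$ | 4, 50, −33, −730, 1393 | 2 | 215, −994, 1393 |
| $F_5$ | 675, 1080, −2214, −706, 1393 | 1 | 1971, −3136, 1393 |
| $F_6$ | 299, −1267, 1141, 35520 | 3 | 527, −1550, 35520 |
| $F_7$ | 730, −4178, −3034, 35520 | 4 | 1662, −14714, 35520 |
| $F_8$ | 28, 456, 601, −735, 442 | 0 | 601, −735, 442 |
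| $F_9$ | 4200, 13040, −1415, −503, 442 | 1/2 | 14775, −4813, 442 |
| $F_{10}$ | 680, −1600, −3300, 14760 | 2 | 1120, −6020, 14760 |
| $F_{11}$ | 2040, −3200, −6600, 14760 | 2 | 4960, −14760, 14760 |

In the arguments by concavity we fix $y$ and let $x$ vary over its allowed interval.

**$p=4$.** We have
$$100(12+y)\mathcal A=F_1(y)+x(47y^3-171y^2-3270y+9900)+60x^2(y^2-8y+40).$$
The last term is non-negative. The rest is affine in $x$, with values $F_1(y)$ at $x=0$ and $F_2(y/4)$ at $x=y/4$. So $\mathcal A>0$. Next,
$$\begin{aligned}80(12+y)^2\mathcal B={}&F_3(y)+y^2(50y^2-1512xy+11520x^2)\\&+x(96480+117720y-34560x+15888y^2+88320xy),\end{aligned}$$
and each of the three summands is positive.

**$p=3$.** We have
$$25(11+y)\mathcal A=F_4(y)+x(13y^3-30y^2-639y+1484)+10x^2(y^2-2y+37).$$
The same argument applies, with endpoint values $F_4(y)$ and $F_5(y/3)$. Next,
$$\begin{aligned}20(11+y)^2\mathcal B={}&y^2(19y^2-167xy+780x^2)\\&+F_6(y)+x(613y^2+127y-12525)+x^2(2040y-26580).\end{aligned}$$
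The first line is positive. If $2040y>26580$, so is every term of the second line. Otherwise the second line is concave in $x$, with values $F_6(y)$ at $x=0$ and $F_7(y)$ at $x=y/3$.

**$p=2$.** Put $R=19+y-4x>0$. Then
$$\begin{aligned}\tfrac{225}{2}R\,\mathcal A={}&796x^2+F_8(y)+x(3172-3288y-1084y^2-84y^3)\\&-x^2(3036y+112y^2)-1680x^3.\end{aligned}$$
Without the term $796x^2$ this is concave in $x\ge0$, with values $F_8(y)$ at $x=0$ and $F_9(y/5)$ at $x=y/5$. Next, with $\sigma=1/q\le1/5$,
$$15R^2\mathcal B=14760+c_1y+c_2y^2+c_3y^3+c_4y^4,$$
where
$$\begin{aligned}
c_1&=-3232-6976\sigma-42592\sigma^2\ \ge\ -3300(1+5\sigma),\\
c_2&=-1518+1020\sigma-12408\sigma^2-69696\sigma^3\ \ge\ -1600(1+5\sigma),\\
c_3&=684+7440\sigma+19872\sigma^2+6336\sigma^3-33792\sigma^4\ \ge\ 680(1+10\sigma),\\
c_4&=5-16\sigma+8\sigma^2+\sigma^3(832-2432\sigma-5120\sigma^2)\ \ge\ 0.
\end{aligned}$$
The resulting lower bound is affine in $\sigma$, with values $F_{10}(y)$ at $\sigma=0$ and $F_{11}(y)$ at $\sigma=1/5$.

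This proves the non-existence statement.

### Comparison with $\delta_\Psi$

Since $\xi\le1/2$, we have $(1-\xi)(3+\xi)\ge3-\frac52\xi$. For $p\ge4$, (3) then gives
$$\delta_\Psi\le\frac{4(4p-9)}7\cdot\frac{4p-6}{4p-3}.$$

* For $p\ge5$, this is less than $\frac47(4p-9)<4p-13$.
* For $p=4$, it equals $40/13$, which is less than $\delta_0$ when $q\ge5$. For $q=4$, $\delta_\Psi=16/7<5/2=\delta_0$.
* For $p=3$, (3) gives $\delta_\Psi<\frac43(1-\xi)=\frac{4q}{3(q+3)}\le3-\frac7q$.
* For $p=2$, (3) gives $\delta_\Psi=\frac{4(q-4)^2(q+2)^2}{q(3q+8)(5q^2+16q+16)}<\frac4{15}\big(1-\frac4q\big)^2$.

Theorem A is proved. ∎

## 5. Proof of Theorem B

Scale so that $\Lambda=p$. For large $h_0$ we have $c\le0$, so these solutions are monotone by Lemma 4. By Lemma 2 it suffices to find one non-monotone solution.

Fix $k_*\in(0,1)$, to be chosen below, and choose $h_0$ so that $c=k_*/(1-k_*)$. Suppose this solution is monotone. We show that $x_2>0$ on $(0,t_0)$. Then $H=pw+nx_2$ is positive at $t_0$, a contradiction.

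### Step 1. Normalized equations

Take $\eta=2x_1$. On the initial subinterval of $(0,t_0)$ where $x_2>0$, put
$$k=\frac{x_2}{x_1},\quad \omega=1-k,\quad z=qk,\quad N=p+z,\quad \nu=\frac{nk}{N}\in[k,1],$$
$$\ell=\frac{\Lambda}{Hx_1},\quad E=\frac{P}{x_1x_2w},\quad m=\frac{\mu+w}{x_1},\quad \lambda=\frac{S_2}{S_1}.$$
A prime denotes $d/ds$, where $s=\log f$. Equations (2) and (5)–(8) become
$$m=\ell+\nu(1+E),\qquad r_2/x_1^2=(N-k)m-(q-1)k\omega-(n-1)kE,\tag{10}$$
$$k'=k\omega(2+E),\qquad \ell'=\ell\big(2+2\ell+(\nu-k)E\big),\qquad \lambda'=2\omega\lambda,\tag{11}$$
$$E'=E\big[3m-N-(1+k)(1+E)\big]+4m-\frac{4NT}{zx_1^2}.\tag{12}$$
As $t\to0$,
$$\ell\sim f^2,\qquad k\sim cf^2,\qquad E=E_2t^2+O(t^4),\qquad \frac\lambda k\to\frac{\bar\lambda}{k_*},\quad\text{where }\bar\lambda=\frac{p+k_*}{p-1}.$$
Put $z_*=qk_*$. By (11),
$$z=z_*\frac{\lambda}{\bar\lambda}\exp\int_{-\infty}^s\omega E\,ds.\tag{13}$$

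### Step 2. Estimates while $E\ge0$

Work on an initial interval on which $E\ge0$. By (11), $\ell/(1+\ell)\ge f^2$, so $f<1$. Also $k/\omega\ge cf^2$, so $\omega\le1/(1+cf^2)$. Integrating $\lambda'=2\omega\lambda$ gives
$$\lambda\le\frac{\bar\lambda}{k_*}\cdot\frac{cf^2}{1+cf^2}<\bar\lambda.\tag{14}$$
Together with (13), this gives $\lambda\le\bar\lambda\min(1,z/z_*)$.

Put $\gamma=\bar\lambda/(\kappa-2p\bar\lambda/q)$, which is positive under either hypothesis. We have $T/r_2=\lambda/(\kappa-2p\lambda/q)$, and $r_2\le Nmx_1^2$ by (10). Hence
$$E'\ge E\big[3m-N-(1+k)(1+E)\big]+4(1-\theta)m,\qquad \theta:=\frac{\gamma N^2}{\max(z,z_*)}.\tag{15}$$
Without any sign assumption on $E$, the terms of order $t^2$ in (10) and (12) give
$$(p+3)E_2\ge4\big(1-\gamma p^2/z_*\big)(1+nc/p).$$
So $E>0$ for small $t$, provided $\theta<1$ at $z=0$.

### Step 3. Case 1

We have $\theta\le\gamma n^2/(qk_*)$. By hypothesis this is less than $1$ when $k_*$ is close to $1$. Then $E>0$ initially, and (15) gives $E'>0$ at a first zero of $E$, which is impossible. So $E$ stays positive, $k$ increases, and $x_2>0$ on $(0,t_0)$. This proves case 1.

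### Step 4. The choice of $k_*$ in case 2

Let
$$\tau=\frac{10+35\log(1+6p)}{p},\qquad z_*=pe^{-\tau},\qquad \theta_0=4p\gamma\cosh^2(\tau/2).$$
Since $k_*<p/q\le1$ and $\kappa\ge4p+5+8p/q$,
$$\frac1\gamma\ge\Big(4p+5+\frac{8p}q\Big)\Big(1-\frac{1+p/q}{p}\Big)-\frac{2p}q\ge4p+1-\frac{26}p.$$
As $\tau^2=o(1/p)$, we can choose $p_0\ge2012$ so that $\theta_0\le1-\frac1{8p}$ for all $q\ge p\ge p_0$. From the definition of $\theta$,
$$\theta\le\theta_0\quad(z\le p),\qquad \theta\le\theta_0\frac{(p+z)^2}{4pz}\le\theta_0+\frac{z-p}{4p}\quad(z\ge p).\tag{16}$$

Let $(0,t_*)$ be the maximal initial subinterval of $(0,t_0)$ on which $k>0$ and $E>\max(0,z/p-1)$. It is non-empty by Step 2, and $k,\nu,\ell$ increase on it. We must show that $t_*=t_0$.

### Step 5. On $(0,t_*)$, $z<p$ as long as $\ell\le6p$

Wherever $E\le500$, dropping the last term of (12) gives
$$E'\le E(3\ell-p+6+2E)+4\ell+4\nu\le E(3\ell-p/2)+4\ell+4\nu.$$
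Put $u=\ell/p\le6$ and $B=10(\nu/p+u+u^2)\le430$. Since $10u^2-5u+1\ge3/8>30/p$,
$$B(3\ell-p/2)+4\ell+4\nu\le\ell\Big(30u^2+25u-1+\frac{30}p\Big)<\ell(40u^2+20u)\le B'.$$
So $(E-B)'<(3\ell-p/2)(E-B)$ wherever $E\le500$. As $s\to-\infty$, we have $E-B\to0$ and $3\ell-p/2<0$. An integrating factor now gives $E<B$ as long as $\ell\le6p$.

Next, $\nu\le2z/p$ and $z'\ge2\omega z$, so $\int\omega\nu\,ds\le z/p$. Also $\ell'\ge2\ell(1+\ell)$, so $\int\ell\,ds\le\frac12\log(1+\ell)$. While $z\le p$ and $\ell\le6p$, therefore,
$$\int\omega E\,ds\le\frac{10}p\int\omega\nu\,ds+\frac{70}p\int\ell\,ds\le\tau.$$
By (13) and (14), $z<z_*e^\tau=p$. So $z$ cannot reach $p$ while $\ell\le6p$.

### Step 6. Conclusion

Suppose $t_*<t_0$. If $z(t_*)\le p$, then $E(t_*)=0$, while (15) and (16) give $E'(t_*)>0$. This is impossible.

So $z(t_*)>p$, and $E=z/p-1$ at $t_*$. By Step 5, $\ell>6p=3N$ at the time when $z=p$. The ratio $\ell/N=\Lambda/H^2$ is increasing, so $m\ge\ell>3N>6p$ at $t_*$. At this time we also have $N=p(2+E)$ and $z'/p\le(1+E)(2+E)$. By (15) and (16),
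$$(E-z/p)'\ge E\,(2m-N-5-3E)+4(1-\theta_0)m-2>0.$$
This contradicts $E-z/p+1>0$ on $(0,t_*)$. Hence $t_*=t_0$, and Theorem B is proved. ∎
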